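# A short renewal proof of the phase transition in $q$-enumerated composition schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banderier, Kuba, Wagner and Wallner showed that the number of components in a Gibbs-weighted composition scheme $G(qH(z))$ has a Boltzmann, Mittag-Leffler or Gaussian limit, according as $q<q_c$, $q=q_c$ or $q>q_c$. We give a short elementary proof of the whole theorem. Two exact identities express the probability that a random walk hits $n$ at step $k$ through the time at which the unconditioned walk passes $n$. They reduce the two continuous limits to ordinary weak convergence of sums of independent variables. The proof needs only first-order asymptotics of the coefficients of $G$ and $H$, and it gives convergence of all moments in all three regimes.

## 1. The theorem

Let $G(z)=\sum g_kz^k$ and $H(z)=\sum h_jz^j$ have nonnegative coefficients and radii of convergence $\rho_G,\rho_H\in(0,\infty)$. Fix $q>0$ with $qH(0)<\rho_G$, so that $G(qH(z))$ is defined. The Gibbs law of the number of components is
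$$
\mathbb P(X_n=k)=\frac{g_kq^k\,[z^n]H(z)^k}{f_n},\qquad f_n=[z^n]\,G(qH(z)).
$$

In [2], the functions $G$, $H$ and their composition are assumed to be aperiodic and $\Delta$-analytic, with singular expansions. Those of $G$ and $H$ are
$$
G(z)\sim c_G(1-z/\rho_G)^{-m},\qquad H(z)-\tau\sim c_H(1-z/\rho_H)^{\alpha}.
$$
Here $m=-\lambda_G>0$, $\alpha=\lambda_H\in(0,1)$, $\tau=H(\rho_H)$ and $c_H<0<c_G$.

The transfer theorem [11, Cor. VI.1] says that a $\Delta$-analytic function with singular part $(C+o(1))(1-z/r)^\lambda$, where $\lambda\notin\{0,1,\dots\}$, has coefficients asymptotic to $Cr^{-n}n^{-\lambda-1}/\Gamma(-\lambda)$. The hypotheses of [2] therefore imply
$$
g_k\rho_G^k\sim\frac{c_G}{\Gamma(m)}\,k^{m-1},\qquad h_j\rho_H^j\sim\frac{c_H}{\Gamma(-\alpha)}\,j^{-1-\alpha}. \tag{1}
$$
**We assume only (1).** Put
$$
q_c=\rho_G/\tau,\qquad c=-c_H/\tau,\qquad \beta=\alpha m .
$$
If $q\le q_c$, let $\rho=\rho_H$. If $q>q_c$, let $\rho\in(0,\rho_H)$ be the solution of $qH(\rho)=\rho_G$.

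A *test function* is a continuous function $\varphi:\mathbb R\to\mathbb R$ of at most polynomial growth. We say that $U_n\to U$ *with moments* if $\mathbb E\varphi(U_n)\to\mathbb E\varphi(U)$ for every test function. This includes convergence in distribution, written $\Rightarrow$.

**Theorem.** Assume (1), and let $n\to\infty$.

**(a) Subcritical regime, $q<q_c$.** The variable $X_n-1$ converges with moments to the Boltzmann law with generating function $G'(vq\tau)/G'(q\tau)$. In particular,
$$
\mathbb EX_n\to1+\frac{q\tau G''(q\tau)}{G'(q\tau)}.
$$
For $G(z)=(1-z)^{-m}$, the limit law is $\mathrm{NegBin}(m+1,1-q\tau)$.

**(b) Critical regime, $q=q_c$.** We have $cX_n/n^\alpha\to X$ with moments, where $X$ has the Mittag-Leffler law $\mathrm{ML}(\alpha,\beta)$. This law has density
$$
\frac{\Gamma(\beta+1)}{\alpha\,\Gamma(m+1)}\sum_{j\ge1}\frac{(-1)^j}{j!\,\Gamma(-j\alpha)}\,x^{j+m-1},\qquad x>0,
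$$
and it is determined by its moments
$$
\mathbb EX^r=\frac{\Gamma(\beta)\,\Gamma(m+r)}{\Gamma(m)\,\Gamma(\beta+\alpha r)}.
$$
In particular, $\mathbb EX_n\sim\frac{m\,\Gamma(\beta)}{c\,\Gamma(\alpha+\beta)}\,n^\alpha$. For $m=1$ and $\alpha=\frac12$, the law is Rayleigh with parameter $\sqrt2$.

**(c) Supercritical regime, $q>q_c$.** We have $(X_n-\mathbb EX_n)/\sqrt{\operatorname{Var}X_n}\to\mathcal N(0,1)$ with moments. Moreover,
$$
\mathbb EX_n\sim\frac{\rho_G}{q\rho H'(\rho)}\,n,\qquad
\operatorname{Var}X_n\sim\left(\frac{\rho_G^2}{q^2\rho^2H'(\rho)^2}-\frac{\rho_G}{q\rho H'(\rho)}+\frac{\rho_G^2H''(\rho)}{q^2\rho H'(\rho)^3}\right)n,
$$
and both constants are positive.

**(d) Singularity and exponent.** We have $f_n\sim K\rho^{-n}n^{-\lambda-1}$ for a constant $K>0$, where $\lambda=\alpha,\,-\alpha m,\,-m$ in cases (a), (b), (c) respectively.

This contains the main theorem of [2, Section 2]. Part (d) gives the rows "singularity" and "singular exponent" of its table: under the assumptions of [2], the transfer theorem identifies these with $\rho$ and $\lambda$.

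## 2. Earlier proofs and what is new

**The analytic route.** The proof sketched in [2] handles (a) by singularity analysis of the composition. For (b) it invokes Banderier, Kuba and Wallner [3, Thm. 4.1], which rests on singularity analysis of all factorial moments and the method of moments. For (c) it uses Bender's method [4], [11], which needs singularity analysis uniform in a complex parameter, followed by Hwang's quasi-powers theorem [13]. A separate proposition proves that the variance constant is positive. Chelikavada and Panzo [6] treat a special case with three similar techniques.

**The probabilistic route.** Stufler [16] studies composition schemes through random walks. The shortest derivation of (b) on this route that I know is in [17, Section 3.2]. It invokes Gnedenko's stable local limit theorem and Doney's weighted strong renewal theorem [7, Thm. 3], which rests on local large deviation estimates. The papers [3], [16] and [17] also cover other weights and local limit laws, which are not part of the theorem above.

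**What is new.** The main new step is the use of identity (4) below. It writes the Gibbs law as a reweighting of an *unconditioned* first-passage time, with a correction factor that at criticality is bounded and asymptotically constant. The local problem that the earlier proofs had to solve then disappears. Identity (5), which comes from the same formula (3), does the same job in the supercritical regime.

As a result, the proof uses no singularity analysis of the composition, method of moments, quasi-powers theorem, local limit theorem or renewal theorem. Positivity of the variance constant is immediate, since it appears as $\sigma^2/\mu^3$ for a nonconstant random variable with mean $\mu$ and variance $\sigma^2$.

**What is used.** Starting from (1), the convergence proofs use the classical central limit theorem, the continuity theorem for Laplace transforms [10, XIII.1], Slutsky's lemma, dominated convergence, and uniform integrability in the form
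$$
V_n\Rightarrow V\ \text{ and }\ \limsup_n\mathbb EV_n^2<\infty\quad\text{imply}\quad\mathbb EV_n\to\mathbb EV. \tag{UI}
$$
Pollard's series for the stable density is quoted once, only to write the density of the limit $X$ in the stated form.

**Borrowed ideas.** Representation (2) is Kolchin's; see [14, Thm. 1.2]. The limit laws of the unconditioned renewal count go back to Feller [9] and are reproved here. Inverting the tail series in (5) is the device of Erdős, Feller and Pollard [8]. The largest-summand argument of Section 4 is standard; see [12, App. A]. Local estimates have been deduced from weak convergence in other settings, by size-biasing in [1] and through a straddling jump in [5].

## 3. Two identities

Let $\xi,\xi_1,\xi_2,\dots$ be independent, with probability generating function
$$
p(z)=\sum_jp_jz^j=H(\rho z)/H(\rho).
$$
By (1), $p_j>0$ for all large $j$. Put
$$
S_k=\xi_1+\dots+\xi_k,\qquad \bar p_j=\mathbb P(\xi>j)>0,\qquad a_k=g_k\,(qH(\rho))^k .
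$$
Since $\mathbb P(S_k=n)=[z^n]p(z)^k$, the definition of $X_n$ reads
$$
\rho^nf_n\,\mathbb P(X_n=k)=a_k\,\mathbb P(S_k=n). \tag{2}
$$
Hypothesis (1) gives the following, where $\gamma=c_G/\Gamma(m)$ and $\kappa=c\alpha/\Gamma(1-\alpha)$.

| | $q<q_c$ | $q=q_c$ | $q>q_c$ |
|---|---|---|---|
| $a_k$ | decays exponentially | $\sim\gamma k^{m-1}$ | $\sim\gamma k^{m-1}$ |
| $p_j$ | $\sim\kappa j^{-1-\alpha}$ | $\sim\kappa j^{-1-\alpha}$ | decays exponentially |

In each regime we sum (2) against a test function and divide by the same sum for $\varphi=1$.

Define the renewal count, the first-passage time and the age by
$$
N_n=\max\{k:S_k\le n\},\qquad T_n=N_n+1,\qquad A_n=n-S_{N_n}.
$$
Then $N_n\ge k$ exactly when $S_k\le n$, and
$$
\mathbb P(N_n=k,\ A_n=j)=\mathbb P(S_k=n-j)\,\bar p_j . \tag{3}
$$

**Lemma.** Let $w(j)=jp_j/\bar p_j$. For $n\ge1$ and $k\ge0$,
$$
n\,\mathbb P(S_k=n)=k\,\mathbb E\big[w(A_n);\,T_n=k\big]. \tag{4}
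$$
If $q>q_c$, there is an exponentially decaying real sequence $(b_j)$ with $\sum_j b_j=1/\mathbb E\xi$ such that
$$
\mathbb P(S_k=n)=\sum_{j=0}^n b_j\,\mathbb P(N_{n-j}=k). \tag{5}
$$

*Proof.* Both sides of (4) vanish for $k=0$. For $k\ge1$, symmetry of the summands gives
$$
n\,\mathbb P(S_k=n)=k\,\mathbb E[\xi_k;\,S_k=n]=k\sum_j jp_j\,\mathbb P(S_{k-1}=n-j).
$$
Write $jp_j=w(j)\bar p_j$ and apply (3). This proves (4).

Now let $q>q_c$. The series
$$
Q(z)=\sum_j\bar p_jz^j=\frac{1-p(z)}{1-z}
$$
has radius of convergence greater than $1$, and $Q(1)=\mathbb E\xi>0$. If $|z|\le1$ and $p(z)=1$, then $z^j=1$ whenever $p_j>0$. This holds for two consecutive $j$, so $z=1$.

Hence $Q$ has no zero in the closed unit disc, and $1/Q(z)=\sum b_jz^j$ also has radius of convergence greater than $1$. By (3),
$$
\sum_n\mathbb P(N_n=k)z^n=p(z)^kQ(z).
$$
Dividing by $Q$ gives (5). ∎

Below, $C$ denotes constants that may depend on $G,H,q,\varphi$ and the order of a moment, but never on $n,k,j$ or $y$.

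## 4. The subcritical regime

Let $k\ge1$. If $S_k=n$, then at most one summand exceeds $n/2$, and at least one is $\ge n/k$. With $R=n-S_{k-1}$, symmetry gives
$$
k\,\mathbb E[p_R;\,R>n/2]\ \le\ \mathbb P(S_k=n)\ \le\ k\,\mathbb E[p_R;\,R\ge n/k].
$$
For large $n$ and all $j\ge1$ we have $p_j/p_n\le C(n/j)^{1+\alpha}$. For fixed $k$, almost surely $p_R/p_n\to1$ and both conditions on $R$ eventually hold. The first fact gives a uniform bound, and bounded convergence gives the limit:
$$
\frac{\mathbb P(S_k=n)}{p_n}\le Ck^{2+\alpha},\qquad \frac{\mathbb P(S_k=n)}{p_n}\to k .
$$
Since $a_k=g_k(q\tau)^k$ decays exponentially, dominated convergence in (2) yields
$$
\frac{\rho^nf_n}{p_n}\,\mathbb E\varphi(X_n)\to\sum_{k\ge1}k\,g_k(q\tau)^k\varphi(k).
$$

Taking $\varphi=1$ gives $\rho^nf_n\sim q\tau G'(q\tau)\,p_n$, which is (d). After division, $X_n-1$ converges with moments to the law with generating function
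$$
\sum_{k\ge1}\frac{k\,g_k(q\tau)^{k}}{q\tau G'(q\tau)}\,v^{k-1}=\frac{G'(vq\tau)}{G'(q\tau)} .
$$
Differentiating at $v=1$ gives the mean. For $G(z)=(1-z)^{-m}$ this function equals $\big(\frac{1-q\tau}{1-vq\tau}\big)^{m+1}$, the generating function of $\mathrm{NegBin}(m+1,1-q\tau)$. ∎

## 5. The critical regime

Here $\bar p_j\sim cj^{-\alpha}/\Gamma(1-\alpha)$. Hence $w(j)\to\alpha$, and $w$ is bounded. Also, as $s\downarrow0$,
$$
1-p(e^{-s})=(1-e^{-s})\sum_j\bar p_je^{-sj}\sim\frac{cs}{\Gamma(1-\alpha)}\int_0^\infty t^{-\alpha}e^{-st}\,dt=cs^\alpha. \tag{6}
$$
Put $\ell=n^\alpha/c$.

**Step 1: the unconditioned walk.** Let $x>0$ and $k=\lfloor x\ell\rfloor$. By (6),
$$
\mathbb Ee^{-sS_k/n}=p(e^{-s/n})^k\to e^{-xs^\alpha}.
$$
By the continuity theorem, $S_k/n\Rightarrow x^{1/\alpha}Z$, where $Z>0$ has Laplace transform $e^{-s^\alpha}$. Set $M=Z^{-\alpha}$. At every continuity point $x$ of the law of $M$,
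$$
\mathbb P(T_n>x\ell)=\mathbb P(S_k\le n)\to\mathbb P(M>x).
$$
Thus $T_n/\ell\Rightarrow M$.

For large $n$, (6) also gives $p(e^{-1/n})\le e^{-1/(2\ell)}$. By Markov's inequality, for all $x>0$,
$$
\mathbb P(T_n>x\ell)=\mathbb P(S_k\le n)\le e\,p(e^{-1/n})^k\le e^{2-x/2}. \tag{7}
$$
So every moment of $T_n/\ell$ stays bounded.

**Step 2: the age tends to infinity.** Summing (4) over $k$ gives
$$
u_n:=\sum_k\mathbb P(S_k=n)=\frac{\mathbb E[w(A_n)T_n]}{n}=O(\ell/n)\to0 .
$$
By (3), $\mathbb P(A_n=j)=\bar p_ju_{n-j}\to0$ for each fixed $j$. Hence $w(A_n)\to\alpha$ in probability.

**Step 3: the Gibbs law.** By (2) and (4),
$$
\frac{n\rho^nf_n}{\ell^m}\,\mathbb E\varphi(X_n/\ell)
=\mathbb E\left[w(A_n)\cdot\frac{a_{T_n}}{T_n^{m-1}}\cdot\Big(\frac{T_n}{\ell}\Big)^m\varphi\Big(\frac{T_n}{\ell}\Big)\right].
$$
The first two factors on the right are bounded, and they tend in probability to $\alpha$ and $\gamma$. By Step 1, Slutsky's lemma and (UI), the right side tends to $\alpha\gamma\,\mathbb E[M^m\varphi(M)]$.

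Taking $\varphi=1$ gives (d). After division,
$$
\mathbb E\varphi(X_n/\ell)\to\frac{\mathbb E[M^m\varphi(M)]}{\mathbb EM^m}=:\mathbb E\varphi(X). \tag{8}
$$
This proves convergence with moments.

**Formulas for the limit.** For $r>0$,
$$
\mathbb EM^r=\mathbb EZ^{-\alpha r}=\frac1{\Gamma(\alpha r)}\int_0^\infty s^{\alpha r-1}e^{-s^\alpha}ds=\frac{\Gamma(r)}{\alpha\,\Gamma(\alpha r)}.
$$
Thus $\mathbb EX^r=\mathbb EM^{m+r}/\mathbb EM^m$ has the stated value, and $r=1$ gives the asymptotics of $\mathbb EX_n$. By (7) and (8), $X$ has an exponential moment, so its moments determine its law.

For $m=1$ and $\alpha=\frac12$, the duplication formula gives $\mathbb EX^r=2^r\Gamma(1+r/2)$. These are the moments of the Rayleigh density $\frac x2e^{-x^2/4}$.

Finally, Pollard's formula [15] states that the law with Laplace transform $e^{-s^\alpha}$ has density
$$
\sum_{j\ge1}\frac{(-1)^j}{j!\,\Gamma(-j\alpha)}\,y^{-j\alpha-1},\qquad y>0 .
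$$
Substituting $y=x^{-1/\alpha}$ shows that $M$ has density $\frac1\alpha\sum_{j\ge1}\frac{(-1)^j}{j!\,\Gamma(-j\alpha)}x^{j-1}$. Multiplying by $x^m/\mathbb EM^m=x^m\,\Gamma(\beta+1)/\Gamma(m+1)$ gives the stated density of $X$. ∎

*Remark.* For $a_k\equiv1$, Step 3 gives $u_n\sim n^{\alpha-1}/(c\,\Gamma(\alpha))$. This is the strong renewal theorem for our step law, for every $\alpha\in(0,1)$, obtained here as a by-product.

## 6. The supercritical regime

Now $p(z)=qH(\rho z)/\rho_G$, and $\xi$ has all moments. Its mean and variance are
$$
\mu=\frac{q\rho H'(\rho)}{\rho_G},\qquad \sigma^2=\mu-\mu^2+\frac{q\rho^2H''(\rho)}{\rho_G}.
$$
The two constants in (c) are therefore $1/\mu$ and $\sigma^2/\mu^3$. They are positive because $\xi$ is nonnegative and not constant.

**Step 1: the unconditioned walk.** For $n\ge1$ put $Y_n=(N_n-n/\mu)/\sqrt n$. Let $y\in\mathbb R$ and $k=\lceil n/\mu+y\sqrt n\,\rceil$. If $k\le0$, then $Y_n\ge y$ surely. Otherwise
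$$
\{Y_n\ge y\}=\{S_k-k\mu\le n-k\mu\},\qquad\text{and}\qquad |n-k\mu+\mu y\sqrt n|\le\mu . \tag{9}
$$
For fixed $y$ we have $k\sim n/\mu$. The central limit theorem then gives $Y_n\Rightarrow Y$, where $Y$ is centred normal with variance $\sigma^2/\mu^3$.

For each integer $r\ge1$ we have $\mathbb E(S_k-k\mu)^{2r}\le Ck^r$, because on expanding the power only terms with at most $r$ distinct indices survive. If $|y|\ge2$, then $k\le Cn|y|$, while $n-k\mu$ has the sign of $-y$ and modulus at least $\mu|y|\sqrt n/2$. Markov's inequality and (9) give
$$
\mathbb P(|Y_n|>y)\le C\,\frac{(ny)^r}{(y\sqrt n)^{2r}}=Cy^{-r}\qquad(y\ge2,\ n\ge1).
$$
So every moment of $|Y_n|$ is bounded in $n$. We include $n=0$ by setting $Y_0=N_0$, which is at most $N_1$.

**Step 2: the Gibbs law.** Put
$$
y_n(k)=\frac{k-n/\mu}{\sqrt n},\qquad \psi_n(k)=\frac{a_k}{(n/\mu)^{m-1}}\,\varphi(y_n(k)).
$$
By (2) and (5),
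$$
\frac{\rho^nf_n}{(n/\mu)^{m-1}}\,\mathbb E\varphi(y_n(X_n))=\sum_{j=0}^nb_j\,\mathbb E\psi_n(N_{n-j}). \tag{10}
$$
For fixed $j$, Step 1 gives $y_n(N_{n-j})\Rightarrow Y$, and hence $\mu N_{n-j}/n\to1$ in probability. Therefore $\psi_n(N_{n-j})\Rightarrow\gamma\varphi(Y)$.

To dominate the terms, note that both $(k+1)/n$ and $n/(k+1)$ are at most $C(1+y_n(k)^2)$. For the second ratio, either $k\ge n/(2\mu)$, or else $y_n(k)^2\ge n/(4\mu^2)$. Since $a_k\le C(k+1)^{m-1}$, there is an integer $d$ with
$$
|\psi_n(k)|\le C(1+|y_n(k)|)^d .
$$
Also $|y_n(N_{n-j})|\le|Y_{n-j}|+j/\mu$. By Step 1,
$$
\big(\mathbb E\,\psi_n(N_{n-j})^2\big)^{1/2}\le C(1+j)^d\qquad(0\le j\le n).
$$

By (UI), each expectation on the right of (10) tends to $\gamma\,\mathbb E\varphi(Y)$. The $b_j$ decay exponentially and sum to $1/\mu$. By dominated convergence, (10) tends to $(\gamma/\mu)\,\mathbb E\varphi(Y)$.

Taking $\varphi=1$ gives (d). After division,
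$$
\frac{X_n-n/\mu}{\sqrt n}\to Y\quad\text{with moments}.
$$
The first two moments give $\mathbb EX_n=n/\mu+o(\sqrt n)$ and $\operatorname{Var}X_n\sim n\sigma^2/\mu^3$. We may therefore centre and scale by the exact mean and standard deviation. This proves (c) and completes the proof of the theorem. ∎
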